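\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\R{{\mathbb R}}
\def\ui{\mathrm{i}}
\def\T{^{\mathrm T}}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Ray mapping by non-commuting Hessians and the least number of mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two mirrors that take a parallel beam of light into another one of the same
direction can rearrange its rays only by a gradient map. How many mirrors are
needed for an arbitrary diffeomorphism between two normal families of rays in
$\R^{n+1}$? This was asked by Plakhov, Tabachnikov and Treschev, who achieved
it in $\R^3$ with six or seven reflections. We show that, locally, the answer in
$\R^3$ is three, for all smooth data. For real-analytic data it is $n+1$ in every
dimension $n\ge2$; for smooth data it lies between $n+1$ and $2n+2$. The
constructions also apply to families that are not normal, whenever the theorem
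of Malus permits. They rest on the relation between compositions of gradient
maps and commutation of Hessians, known from the theory of omni-potential flow.
As a consequence, every smooth two-parameter beam in $\R^3$ can be locally trapped.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

The designer of a system of freeform mirrors faces the following problem. An
incoming and an outgoing family of light rays are given, together with a rule
saying which incoming ray must become which outgoing ray, and mirrors enforcing
the rule have to be found. By the theorem of Malus and Dupin, reflections take a
\textit{normal} family (the rays orthogonal to a wave front) into a normal
family. Levi-Civita \cite{levicivita} showed that, generically, one mirror takes
a given normal family into another given one, but the correspondence between
individual rays is then out of the designer's hands. Plakhov, Tabachnikov and
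Treschev \cite{ptt} posed the problem of finding the least number of mirrors
that realize an arbitrary diffeomorphism between two normal families in $\R^{n+1}$.

For two parallel beams of the same direction, two mirrors produce gradient maps
and nothing else \cite{ptt}; this is what links two-mirror design to optimal
transport \cite{glimmoliker}. By composing gradient maps, it was shown in
Ref.~\cite{ptt} that for such beams in $\R^3$ four reflections suffice if the
diffeomorphism reverses orientation, and six if it preserves orientation. For
general normal families the bound obtained there is six or seven. Earlier, Hicks
and Croke \cite{hickscroke} had used the Cartan--K\"ahler theorem, which requires
analytic data, to design systems of four mirrors in $\R^3$. Recently, Abdelgalil
and Georgiou \cite{ag} proved that a diffeomorphism of a closed manifold, close to
the identity, is a composition of a bounded number of optimal transport maps.
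None of these results determines the least number of mirrors.

Our approach comes from the study of \textit{omni-potential} flow by Frisch,
Podvigina, Villone and Zheligovsky \cite{fpvz}. They showed that a composition of
gradient maps is again a gradient precisely when the Hessians commute. They also
found, by a WKB analysis, that short-wave perturbations respecting this condition
must have their wave vector along an eigendirection. Now, the flight of a normal
beam from one mirror to the next is, to first order, a Zeldovich map, whose
Jacobian matrix is a Hessian. A system of mirrors is thus a chain of Hessians.
Here we want the composition to be arbitrary rather than potential, so we do not
impose commutation. We choose the chain so that the resonant wave vectors are
exceptional, or absent. This makes the equations for the mirrors solvable. It also
lets each mirror contribute one potential, where the scheme of Ref.~\cite{ptt}
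spends two mirrors on each.

Let us state the results. Throughout, $n\ge2$. A \textit{beam} is a family of
oriented lines $a(x)+\R u(x)$ in $\R^{n+1}$, labeled by $x$ near $0\in\R^n$,
where $|u|=1$ and $a$ is an immersion transverse to $u$. The ray $x=0$ is called
central. We put
\begin{equation}
\alpha=u\cdot da,\qquad \omega=d\alpha .
\end{equation}
The beam is normal when $\omega=0$. A \textit{matching} is a pair of beams
$(a,u)$ and $(a',u')$ with the same labels; the labels encode the prescribed
diffeomorphism. It is \textit{realized} by $m$ mirrors (pieces of smooth
hypersurfaces) if, for all $x$ near $0$, the ray $x$ of the first beam comes from
infinity, is reflected transversally in each mirror in turn, and leaves along the
ray $x$ of the second beam, with no other encounter with a mirror. The theorem
of Malus gives the necessary condition
\begin{equation}
d(u\cdot da)=d(u'\cdot da'),
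\label{malus}
\end{equation}
which always holds for two normal beams. We call a matching \textit{compatible}
if \eqref{malus} holds and the outgoing central ray is not the incoming one
reversed (in which case the end mirrors would stand in each other's light).
We shall prove the following.

\medskip
\noindent(A) \textit{Every compatible real-analytic matching in $\R^{n+1}$ is
realized by $n+1$ mirrors.}

\smallskip
\noindent(B) \textit{Every compatible $C^\infty$ matching in $\R^3$ is realized by
three mirrors. In $\R^{n+1}$, it is realized by $2n+2$ mirrors.}

\smallskip
\noindent(C) \textit{Fix a normal incoming beam and a unit vector $\nu$. Consider
the parallel outgoing beams $u'=\nu$, $a'=f(x)$, where $f$ is a local
diffeomorphism into $\nu^\perp$. For large $r$, the $r$-jets at $0$ of those $f$
that can be realized with at most $n$ reflections form a set of measure zero.}
\medskip

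By (C), there are polynomial maps between parallel beams that need $n+1$
reflections. The least number of mirrors is therefore three in physical space, and
$n+1$ in any dimension for analytic data. For $C^\infty$ data with $n\ge3$ we do
not obtain the exact number.

In Section~\ref{s:criteria} we write the laws of reflection as a Pfaffian system
and identify its characteristic wave vectors. In Section~\ref{s:designs} we
construct suitable chains of matrices, and in Section~\ref{s:mirrors} we turn them
into mirrors, proving (A) and (B). Section~\ref{s:lower} contains the proof of (C).
In Section~\ref{s:optics} we consider periscopes of finite aperture and traps for
light. Open problems are collected in Section~\ref{s:conclusion}. The Appendix
contains the facts on symmetric matrices that we use.

\section{Criteria for realizability by mirrors}
\label{s:criteria}

We fix a compatible matching and a number $m\ge3$ of mirrors, and put $N=m-1$.
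In Sec.~\ref{sub:pfaff} we write the exact equations. In Sec.~\ref{sub:design} we
solve them to first order along the central ray, and in Sec.~\ref{sub:char} we
examine short-wave perturbations of such a solution.

\subsection{The laws of reflection as a Pfaffian system}
\label{sub:pfaff}

A broken ray has vertices
$$A_1=a(x)+t\,u(x),\qquad A_2,\dots,A_{m-1},\qquad A_m=a'(x)+t'u'(x).$$
We denote by $\ell_k$ and $u_k$ the length and the unit direction of the link
from $A_k$ to $A_{k+1}$, and put $u_0=u$, $u_m=u'$. The optical paths are
$T_1=t$ and $T_{k+1}=T_k+\ell_k$. On the space with coordinates
$(x,t,t',A_2,\dots,A_{m-1})$, define
\begin{equation}
\beta_0=0,\qquad\beta_k=u_k\cdot dA_k-dT_k-\alpha\quad(1\le k\le m).
\end{equation}
We have $u_0\cdot dA_1-dT_1=\alpha$. For $1\le k\le N$ we also have
$u_k\cdot(dA_{k+1}-dA_k)=d\ell_k$. It follows that
\begin{equation}
\beta_k-\beta_{k-1}=(u_k-u_{k-1})\cdot dA_k\qquad(1\le k\le m).
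\label{jump}
\end{equation}
If $u_k\ne u_{k-1}$ and $x\mapsto A_k(x)$ is an immersion, the vanishing of the
r.h.s.\ says that $u_k-u_{k-1}$ is normal to the image of $A_k$. This is the law
of reflection. All $m$ laws together are thus equivalent to $\beta_1=\dots=\beta_m=0$.

By \eqref{malus}, $u'\cdot da'-\alpha=dW$ for a function $W(x)$, and hence
$\beta_m=d(W+t'-T_m)$. We satisfy the last equation by restricting to a
hypersurface $X$ on which $W+t'-T_m$ is constant. The derivative of this function
in $t'$ is $1-u_N\cdot u_m\ne0$. So we may use on $X$ the coordinates $x$ and
$$z=(t,A_2,\dots,A_{m-1})\in\R^{N+n(N-1)}.$$
It remains to find a graph $z=z(x)$ on which
\begin{equation}
\beta_1=\dots=\beta_N=0
\label{pfaff}
\end{equation}
and all $A_k$ are immersions.

We shall look for it near a broken central ray that we call \textit{admissible}.
By this we mean that consecutive directions differ, that no vertex lies on a link
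or on one of the two end rays other than as their common endpoint with the
adjacent piece, and that the linear maps
\begin{equation}
\pi_0(da+t\,du),\qquad\pi_m(da'+t'du')
\label{ends}
\end{equation}
are invertible at $x=0$. Here $\pi_k$ is the orthogonal projection onto $u_k^\perp$.

Admissible broken rays exist. The last condition excludes finitely many values
of $t$ and $t'$, because the determinants are polynomials that do not vanish at
zero. If the two central lines are distinct, we take $A_1$ off the outgoing line
and $A_m$ off the incoming one. If they coincide, we take $A_m$ downstream of
$A_1$. The other vertices can then be chosen anywhere in an open dense set.

Admissibility is an open condition. For a solution of \eqref{pfaff} with an
admissible central ray, a thin enough beam meets small enough pieces of the
mirrors only at the intended points. Such a solution therefore realizes the matching.

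\subsection{First-order designs}
\label{sub:design}

Fix an admissible broken central ray; it determines a base point of $X$. The
$k$th mirror must be tangent to the hyperplane $\Pi_k=(u_k-u_{k-1})^\perp$. Let
$R_k$ be the reflection in $\Pi_k$; it exchanges $u_{k-1}$ and $u_k$. A linear map
$dA_k:\R^n\to\Pi_k$ is uniquely described by its unfolded transverse part
$$J_k=R_1\cdots R_k\,\pi_k\,dA_k=R_1\cdots R_{k-1}\,\pi_{k-1}\,dA_k .$$
This is a map from $\R^n$ to $u_0^\perp$, which we regard as an $n\times n$ matrix.
The matrices $J_1$ and $J_m$ are prescribed by \eqref{ends}, and the requirements
that $dA_1$ and $dA_m$ take values in $\Pi_1$ and $\Pi_m$ determine $dt$ and $dt'$.
Any choice of $J_2,\dots,J_N$ thus defines an $n$-plane $E$ that is a graph over
the $x$-space. By \eqref{jump}, all $\beta_k$ vanish on $E$; in particular, $E$ is
tangent to $X$.

For $1\le k\le N$ we have
\begin{equation}
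d\beta_k=du_k\wedge dA_k-\omega,\qquad du_k=\pi_k(dA_{k+1}-dA_k)/\ell_k ,
\label{dbeta}
\end{equation}
where the wedge product includes the scalar product in $\R^{n+1}$. Let $\Omega$
be the matrix of $\omega$ at $x=0$. The isometry $R_1\cdots R_k$ turns
$\pi_kdA_k$ and $\pi_kdA_{k+1}$ into $J_k$ and $J_{k+1}$. Hence $d\beta_k$ vanishes
on $E$ if and only if
\begin{equation}
G_k\T-G_k=\Omega,\qquad\text{where}\quad G_k=J_k\T J_{k+1}/\ell_k .
\label{design}
\end{equation}
An admissible central ray, together with invertible matrices $J_k$ satisfying
\eqref{design} for $1\le k\le N$, will be called a \textit{design}. On any graph
whose tangent plane is close to $E$, all $A_k$ are immersions.

For $\Omega=0$, condition \eqref{design} says that the matrices
$H_k=J_{k+1}J_k^{-1}$ are symmetric. These are the Hessians mentioned in the
Introduction. If they commute, as they do in an omni-potential flow, their
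product $J_mJ_1^{-1}$ is symmetric, which is in general not what is prescribed.

\subsection{Short waves and characteristic covectors}
\label{sub:char}

Fix a design. A vector $w$ tangent to $X$ at the base point is \textit{vertical}
if $dx(w)=0$. Suppose that $w$ is vertical and that $\beta_k(w)=0$ for all $k$.
By \eqref{jump}, $dA_k(w)$ lies in $\Pi_k$. It is therefore the image of a unique
$y_k\in\R^n$ under the map $dA_k:\R^n\to\Pi_k$ of the design. Since $dA_1(w)$ and
$dA_m(w)$ are parallel to $u_0$ and $u_m$, which are transverse to $\Pi_1$ and
$\Pi_m$, we have
$$y_1=y_m=0 .$$
Thus $w$ is determined by $y=(y_2,\dots,y_N)\in\R^{n(N-1)}$. Counting dimensions,
we see that $\beta_1,\dots,\beta_N$ are independent on vertical vectors and that
every $y$ occurs.

Let $e\in E$ and $\eta=dx(e)$. As $\omega(w,e)=0$, Eq.~\eqref{dbeta} gives
$$\ell_k\,d\beta_k(w,e)=(J_{k+1}y_{k+1}-J_ky_k)\cdot J_k\eta-(J_{k+1}-J_k)\eta\cdot J_ky_k ,$$
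that is,
\begin{equation}
d\beta_k(w,e)=b_k(y)\cdot\eta,\qquad b_k(y)=G_ky_{k+1}-G_k\T y_k .
\label{bk}
\end{equation}
For given $c_1,\dots,c_N\in\R^n$, the equations $b_k(y)=c_k$ are a recurrence
starting from $y_1=0$. It ends with $y_m=\sum_kV_kc_k$, where
\begin{equation}
V_k=\Theta_N\cdots\Theta_{k+1}G_k^{-1},\qquad\Theta_k=G_k^{-1}G_k\T .
\end{equation}
Consequently, the map $b=(b_1,\dots,b_N)$ is injective and
\begin{equation}
\operatorname{Im}b=\Big\{c:\ \sum_{k=1}^NV_kc_k=0\Big\}.
\label{image}
\end{equation}

We define the $n\times N$ matrix
\begin{equation}
\sigma(\xi)=(V_1\xi,\dots,V_N\xi)
\end{equation}
and call a real covector $\xi\ne0$ \textit{characteristic} if $\sigma(\xi)$ has
rank less than $n$. The meaning of this definition is the following. The
linearization of \eqref{pfaff} has the principal part
$\nabla\chi_k+b_k(y)=0$ (see Sec.~\ref{sub:ell}), which by \eqref{image} reduces
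to $\sum_kV_k\nabla\chi_k=0$. The WKB ansatz $\chi_k=g_k\exp(\ui\kappa S)$ gives
$\sigma(\nabla S)g=0$ at leading order. So $\xi$ is non-characteristic when
short-wave corrugations of the mirrors with wave vector $\xi$ can shift the
outgoing rays in every direction.

\section{Designs in two and more dimensions}
\label{s:designs}

We first show that it is enough to treat $\Omega=0$, and then construct the three
kinds of design needed for (A) and (B).

For $\Omega=0$, a design is a choice of invertible symmetric matrices
$C_k=(J_k\T J_{k+1})^{-1}$, and $V_k=\ell_kC_k$. We can choose $C_1,\dots,C_{N-2}$
freely; they determine $J_2,\dots,J_{N-1}$ from $J_1$. Since
$J_{k+2}=J_kC_kC_{k+1}^{-1}$, the only remaining condition is
\begin{equation}
C_{N-1}=MC_N,\qquad M=J_{N-1}^{-1}J_m .
\label{last}
\end{equation}
By the theorem of Frobenius recalled in the Appendix, there is an invertible
symmetric $C_0$ such that $p(M)C_0$ is symmetric for every polynomial $p$. Hence
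\eqref{last} is satisfied by
\begin{equation}
C_N=p(M)C_0,\qquad C_{N-1}=Mp(M)C_0 ,
\label{frob}
\end{equation}
whenever $p(M)$ is invertible.

\subsection{Reduction to normal beams}
\label{sub:twist}

\textit{Suppose that, for a given central ray and given $J_1$, $J_m$, we have a
design with $\Omega=0$ that has a non-characteristic covector. Then, for any
antisymmetric $\Omega$, there are designs whose matrices $V_k$ are, up to positive
scalar factors, arbitrarily close to those of the given one.}

To see this, consider the map
$$(J_2,\dots,J_N)\mapsto\big(J_{k+1}\T J_k-J_k\T J_{k+1}\big)_{1\le k\le N}$$
into $N$-tuples of antisymmetric matrices. We claim that it is a submersion at the
given design. Put $B_k=C_k^{-1}$. Under the variation $\delta J_k=J_kY_k$, with
$Y_1=Y_m=0$, the product $J_k\T J_{k+1}$ varies by $Y_k\T B_k+B_kY_{k+1}$.
Antisymmetric matrices $\Lambda_k$ annihilate the image of the differential if and
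only if
$$\sum_{k=2}^N\tr\big((\Lambda_{k-1}B_{k-1}-\Lambda_kB_k)Y_k\big)=0$$
for all $Y_k$. In that case $Z=\Lambda_kB_k$ does not depend on $k$, and all
$ZC_k$ are antisymmetric. Hence $Z\T\xi$ is orthogonal to $C_1\xi,\dots,C_N\xi$ for
every $\xi$. These vectors span $\R^n$ for an open set of $\xi$, so $Z=0$ and all
$\Lambda_k$ vanish. This proves the claim.

Now put $J_k=\lambda\widetilde J_k$ for $2\le k\le N$, and
$\widetilde J_k=J_k$ for $k=1,m$. Conditions \eqref{design} become
$$\widetilde J_{k+1}\T\widetilde J_k-\widetilde J_k\T\widetilde J_{k+1}=\lambda^{-d_k}\ell_k\Omega ,$$
where $d_1=d_N=1$ and $d_k=2$ otherwise. By the claim, for $\lambda\to\infty$ they
have solutions tending to the given design. Then $\Theta_k\to I$ and
$\lambda^{d_k}V_k\to\ell_kC_k$, as required.

The properties of $\sigma$ established in the next three subsections are open, and
are unaffected by rescaling its columns. They can therefore be achieved for every $\Omega$.

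\subsection{Three mirrors in $\R^3$}
\label{sub:two}

\textit{For $n=2$ and $m=3$ there is a design for which the quadratic form
$\det\sigma(\xi)$ is nondegenerate.}

Here $M=J_1^{-1}J_3$. With $C_2=C_0$, $C_1=MC_0$ and $\eta=C_0\xi$, the form
$\det\sigma(\xi)$ is a nonzero multiple of $\det(M\eta,\eta)$. The characteristic
covectors are the real eigenvectors of $M\T$, which generalizes the eikonal
condition of Ref.~\cite{fpvz}. The form is nondegenerate exactly when $M$ has
distinct eigenvalues, real or complex. We shall arrange this by moving the middle vertex.

Fix $A_1$ and $A_3$ as in Sec.~\ref{sub:pfaff}. Let $A_2$ range over the complement
of the two central lines and of the line $A_1A_3$. This set is connected, and all its
points give admissible rays. The matrix $M$ is similar to $OK$, where
$K:u_0^\perp\to u_3^\perp$ is a fixed invertible map and the isometry
$O=R_1R_2R_3:u_3^\perp\to u_0^\perp$ depends analytically on $A_2$. We can write
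$O=\rho_\varphi O_0$, with $O_0$ fixed and $\rho_\varphi$ the rotation through an
angle $\varphi$. The discriminant
$$(\tr\rho_\varphi O_0K)^2-4\det(O_0K)$$
is a trigonometric polynomial in $\varphi$. It is not identically zero, because the
trace vanishes for some $\varphi$. So it has finitely many zeros on the circle, and
it suffices to show that $O$ is not constant.

Suppose first that the central lines are distinct. The direction $v$ from $A_1$ to
$A_3$ then differs from $u_0$ and $u_3$. Let $A_2$ tend to $A_1$ with $u_1$ fixed,
and then let $u_1$ tend to $u_0$ along a great circle with tangent $\theta\perp u_0$.
The reflections $R_2$ and $R_3$ tend to those in $(v-u_0)^\perp$ and
$(u_3-v)^\perp$, while $R_1$ tends to the reflection in $\theta^\perp$. The limit
of $O$ thus depends on $\theta$.

Suppose next that the central lines coincide. The product of three reflections
fixes $u_0$ and has determinant $-1$, so $O$ is a reflection of the plane
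$u_0^\perp$. Turning $A_2$ about the central line turns the axis of this reflection.

In both cases $O$ is not constant. Hence $M$ has distinct eigenvalues for an open
dense set of positions of $A_2$.

\subsection{$n+1$ mirrors for $n\ge3$}
\label{sub:many}

\textit{For $n\ge3$, $m=n+1$ and any admissible central ray, there is a design
with a non-characteristic covector.}

Now $N=n$. By the Appendix, there is an invertible symmetric matrix $K$ such that
$KJ_mJ_1^{-1}$ has distinct eigenvalues. The choice
$J_2=\dots=J_{n-1}=K^{-1}J_1$ comes from symmetric $C_1,\dots,C_{n-2}$, and gives
$M=J_1^{-1}KJ_m$, which has the same eigenvalues. The discriminant of $M$ is
therefore a nonzero rational function of $C_1,\dots,C_{n-2}$. We may thus choose
these matrices so that $M$ has distinct eigenvalues and, in addition,
$C_1\xi,\dots,C_{n-2}\xi$ are independent for generic $\xi$. Fix such a $\xi$ for
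which, moreover, $C_0\xi$ is a cyclic vector of $M$.

As $p$ ranges over polynomials of degree less than $n$, the vector
$\eta=p(M)C_0\xi$ ranges over $\R^n$. Let $\phi$ and $\psi$ be independent linear
forms vanishing on $C_1\xi,\dots,C_{n-2}\xi$. With the choice \eqref{frob},
$\det\sigma(\xi)$ is a nonzero multiple of
$$\phi(\eta)\psi(M\eta)-\psi(\eta)\phi(M\eta).$$
Suppose that this polynomial in $\eta$ vanished identically. Then $\phi$ would divide
$\phi\circ M$, so that $\phi\circ M=\mu\phi$ for some $\mu$, and hence also
$\psi\circ M=\mu\psi$. This is impossible, since the eigenvalues of $M$ are distinct.
For generic $p$, therefore, $p(M)$ is invertible and $\det\sigma(\xi)\ne0$.

\subsection{Designs without characteristic covectors}
\label{sub:hankel}

\textit{For $m=2n+2$ and any admissible central ray, there is a design with no
characteristic covector.}

We use Hopf's example of a nonsingular symmetric bilinear map, the multiplication
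of polynomials \cite{hopf}. Hankel matrices, whose entries depend only on $i+j$, are
symmetric and form a space of dimension $2n-1=N-2$. Invertible matrices are dense in
this space, so we can take a basis $C_1,\dots,C_{N-2}$ consisting of them. We complete
it by \eqref{frob}. If $\eta$ is orthogonal to all $C_k\xi$, then
$\sum_{i+j=l}\eta_i\xi_j=0$ for every $l$. The product of the polynomials with
coefficients $\eta_i$ and $\xi_j$ is then zero, and so $\eta=0$ or $\xi=0$.

\section{From designs to mirrors}
\label{s:mirrors}

We now solve \eqref{pfaff} near a design, in three situations. Statement (A)
follows from Sec.~\ref{sub:ana} and the designs of Secs.~\ref{sub:two} and
\ref{sub:many}. The first part of (B) follows from Sec.~\ref{sub:two}, together with
Sec.~\ref{sub:hyp} if $\det\sigma$ is indefinite and Sec.~\ref{sub:ell} if it is
definite. The second part follows from Secs.~\ref{sub:hankel} and \ref{sub:ell}.

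\subsection{Analytic data}
\label{sub:ana}

\textit{If the matching is analytic, $N=n$, and the design has a
non-characteristic covector, then \eqref{pfaff} has an analytic solution tangent to $E$.}

The argument is the usual induction behind the Cartan--K\"ahler theorem \cite{eds}.
After a linear change of the labels, $dx_n$ is non-characteristic. Let
$e_1,\dots,e_n$ be the basis of $E$ lying over the coordinate vectors. The space of
vertical vectors has dimension $n^2$, and on it we consider the $n^2$ linear forms
\begin{equation}
w\mapsto\beta_k(w),\qquad w\mapsto d\beta_k(w,e_i)\qquad(1\le k\le n,\ 1\le i<n).
\label{polar}
\end{equation}
They are independent. Indeed, if they all vanish on $w$, then \eqref{bk} gives
$b_k(y)=g_k\,dx_n$ with scalars $g_k$. By \eqref{image}, $\sigma(dx_n)g=0$.
Hence $g=0$, $y=0$ and $w=0$.

Suppose we have an analytic graph over the space of $x_1,\dots,x_{j-1}$, tangent at
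the base point to $e_1,\dots,e_{j-1}$, on which all $\beta_k$ vanish. (For $j=1$ it is
the base point itself.) We extend it in the variable $x_j$ by solving
\begin{equation}
\beta_k(D_j)=0,\qquad d\beta_k(D_j,D_i)=0\qquad(1\le k\le n,\ 1\le i<j),
\label{step}
\end{equation}
where $D_i=(\partial_ix,\partial_iz)$ are the tangent vectors of the graph. These
$nj$ equations are affine in $\partial_jz$. At the base point their linear parts are
among the forms \eqref{polar}, and they are satisfied by $D_j=e_j$. We add $n^2-nj$
affine equations with constant coefficients, also satisfied by $e_j$, to make the
system uniquely solvable for $\partial_jz$. It then takes the form
$$\partial_jz=F(x,z,\partial_1z,\dots,\partial_{j-1}z)$$
with analytic $F$. The Cauchy--Kovalevskaya theorem gives an analytic solution, and
$D_j=e_j$ at the base point.

On the new graph, \eqref{step} gives
$\partial_j\big(\beta_k(D_i)\big)=\partial_i\big(\beta_k(D_j)\big)+d\beta_k(D_j,D_i)=0$
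for $i<j$. Since $\beta_k(D_i)$ vanishes for $x_j=0$, it vanishes everywhere. After
$n$ steps we have the required solution.

\subsection{The hyperbolic case in $\R^3$}
\label{sub:hyp}

\textit{If the matching is smooth, $N=n=2$, and the design has two distinct
characteristic directions, with $\det\sigma\not\equiv0$, then \eqref{pfaff} has a
smooth solution tangent to $E$.}

Choose the labels so that neither $dx_1$ nor $dx_2$ is characteristic, and proceed as
in Sec.~\ref{sub:ana}. The step $j=1$ is an ordinary differential equation. The step
$j=2$ is a system
$$\partial_2z=F(x,z,p),\qquad p=\partial_1z,\quad z\in\R^4,$$
with smooth $F$. We only have to show that its Cauchy problem has a smooth local solution.

Differentiating \eqref{step} with respect to $p$ in a direction $w$, we obtain
\begin{equation}
\beta_k(F_pw)=0,\qquad d\beta_k(F_pw,D_1)+d\beta_k(D_2,w)=0\qquad(k=1,2),
\label{Fp}
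\end{equation}
and these equations determine $F_pw$. The first pair shows that the matrix $F_p$ has
rank at most two everywhere. At the base point, \eqref{Fp} shows that $F_pw=\lambda w$
with $\lambda\ne0$ if and only if
$$\beta_k(w)=0,\qquad d\beta_k(w,\lambda e_1-e_2)=0\qquad(k=1,2).$$
By \eqref{bk}, this means that each $b_k(y)$ is a multiple of $\xi=(1,\lambda)$. By
\eqref{image}, a solution $w\ne0$ exists exactly when $\xi$ is characteristic. Thus
$F_p$ has two distinct nonzero real eigenvalues at the base point, and hence nearby.
Its kernel is then two-dimensional, and $F_p$ is smoothly diagonalizable over $\R$.

The quasilinear system
$$\partial_2z=F,\qquad\partial_2p=F_p\,\partial_1p+F_z\,p+F_{x_1}$$
for the pair $(z,p)$ is therefore symmetrizable hyperbolic. Such a system, with smooth
coefficients and smooth Cauchy data, has a smooth solution near the origin
\cite[Ch.~16]{taylor}. Finally, $\partial_2(\partial_1z-p)=F_z(\partial_1z-p)$, so the
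relation $p=\partial_1z$ persists.

\subsection{The elliptic case}
\label{sub:ell}

\textit{If the matching is smooth and the design has no characteristic covector, then
\eqref{pfaff} has smooth solutions whose value and tangent plane at $x=0$ are
arbitrarily close to the base point and to $E$.}

Take coordinates $(x,\chi,y)$ on $X$, centered at the base point, with the following
properties there: $E$ is given by $d\chi=dy=0$; $\beta_k=d\chi_k$; and $dy$ gives the
components introduced in Sec.~\ref{sub:char} on the vertical vectors annihilated by all
$\beta_k$. Apply the scaling
$$(x,\chi,y)\to(\epsilon x,\epsilon^2\chi,\epsilon y).$$
The forms $\epsilon^{-2}\beta_k$ depend smoothly on $\epsilon$, including at
$\epsilon=0$. There they equal $d\chi_k$ plus a form in $(x,y)$ with linear
coefficients.

The exterior derivative of this last form is the restriction of $d\beta_k$, at the base
point, to the $(x,y)$-space. It has no $dx\wedge dx$ terms, by \eqref{design}, and its
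mixed terms are given by \eqref{bk}. After adding to $\chi_k$ a quadratic polynomial in
$(x,y)$, we therefore have
\begin{equation}
\epsilon^{-2}\beta_k=d\chi_k+b_k(y)\cdot dx+q_k(y,dy)+\epsilon\,r_k^\epsilon .
\label{scaled}
\end{equation}
Here $q_k$ is bilinear, and $r_k^\epsilon$ is a one-form that is smooth in
$(\epsilon,x,\chi,y)$.

Multiply $r_k^\epsilon$ by a cut-off in $x$, equal to one near $0$ and supported inside
a unit cube, and regard this cube as a torus. Replace $\chi_k$ by
$\chi_k(x)+c_k\cdot x$, with constants $c_k\in\R^n$. We seek periodic functions
$\chi,y$ in the Sobolev space $H^{s+1}$, where $s>n/2+1$ is an integer. Let
${\cal F}_\epsilon(\chi,y,c)$ be the $N$-tuple of one-forms on the torus obtained by
substituting them into the modified r.h.s.\ of \eqref{scaled}.

Exterior differentiation commutes with pull-back, so $d{\cal F}_\epsilon$ contains only
first derivatives of $\chi$ and $y$. Since $H^s$ is an algebra, ${\cal F}$ is a smooth
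map of $(\epsilon,\chi,y,c)$, near zero, into the Banach space
$${\cal Y}=\{\phi\in H^s:\ d\phi\in H^s\}.$$
We have ${\cal F}_0(0)=0$, and the derivative of ${\cal F}_0$ at zero is
\begin{equation}
(\chi,y,c)\mapsto d\chi+\big(c+b(y)\big)\cdot dx .
\label{lin}
\end{equation}

This operator has a bounded right inverse ${\cal R}$ commuting with translations. Given
$\phi\in{\cal Y}$, take $c$ to be its mean. For a nonzero frequency $\xi$, split the
Fourier coefficients as
$$\widehat\phi_k=\ui\,h_k\xi+\phi'_k,\qquad\phi'_k\perp\xi .$$
The norm of $\phi$ in ${\cal Y}$ controls the $H^{s+1}$ norms of both $h$ and $\phi'$.
Let $g\in{\mathbb C}^N$ be the solution of least norm of
$$\ui\,\sigma(\xi)g=\sum_kV_k\phi'_k .$$
As no covector is characteristic, $|g|\le{\rm const}\,|\phi'|/|\xi|$. By \eqref{image},
we can set
$$\widehat\chi=h+g,\qquad\widehat y=b^{-1}\big((\phi'_k-\ui\,g_k\xi)_k\big).$$
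These define real functions in $H^{s+1}$, which \eqref{lin} maps to $\phi$.

By the implicit function theorem, the equation ${\cal F}_\epsilon({\cal R}\phi)=0$ has a
unique small solution $\phi_\epsilon$ for small $\epsilon$, and $\phi_\epsilon\to0$ as
$\epsilon\to0$. Its smoothness follows by Angenent's parameter trick \cite{angenent}.
Translate the coefficients of the cut-off term by a vector $\tau$. The equation depends
smoothly on $\tau$, and hence so does its solution, as an element of ${\cal Y}$. By
uniqueness, this solution is $\phi_\epsilon(\cdot+\tau)$. All derivatives of
$\phi_\epsilon$ thus lie in ${\cal Y}$.

Near $x=0$ the cut-off equals one. Undoing the scaling, we get a smooth solution of
\eqref{pfaff}. Its value and tangent plane at $x=0$ tend to the base point and to $E$ as
$\epsilon\to0$. This completes the proofs of (A) and (B).

\section{Why $n$ mirrors are not enough}
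\label{s:lower}

We now prove (C). Choose $a$ on a wave front of the incoming beam, so that $\alpha=0$.
Consider any system that turns this beam into a parallel beam of direction $\nu$ by $m$
reflections, $1\le m\le n$. We do not assume that the maps $A_k$ are immersions. The laws
of reflection and \eqref{jump} still give $\beta_m=0$, that is, $\nu\cdot dA_m=dT_m$.
Hence $\nu\cdot A_m=T_m+c$ with a constant $c$. Substituting
$A_m=A_{m-1}+\ell u_{m-1}$ and $T_m=T_{m-1}+\ell$, we find
\begin{equation}
\ell=\frac{\nu\cdot A_{m-1}-T_{m-1}-c}{1-\nu\cdot u_{m-1}},\qquad
f=\pi_m(A_{m-1}+\ell u_{m-1}).
\label{lastmirror}
\end{equation}
(For $m=1$, read $A_0=a$ and $T_0=0$.) The denominator is nonzero, because a transversal
reflection changes the direction. So $f$ is determined by the first $m-1$ mirrors and the
constant $c$.

Each of these mirrors enters through the position of its vertex on the preceding link of
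the central ray, and through its $(r+1)$-jet at that vertex. These make
$\binom{n+r+1}{n}$ parameters. By transversality and the implicit function theorem, the
$r$-jets of $A_k$, $T_k$ and $u_k$ at $x=0$ are smooth functions of the parameters. By
\eqref{lastmirror}, so is the $r$-jet of $f$. The realizable $r$-jets therefore lie in the
image, under a smooth map, of a manifold of dimension at most
$$(n-1)\binom{n+r+1}{n}+1 .$$
The space of all $r$-jets of $f$ has dimension $n\binom{n+r}{n}$. The ratio of the two
dimensions tends to $(n-1)/n$ as $r\to\infty$. For large $r$ the image thus has measure
zero. Taking the union over $m\le n$, and adding the single map obtained with no mirror,
if there is one, we obtain (C).

\section{Optical implications}
\label{s:optics}

So far our beams have been thin. In Ref.~\cite{ptt}, beams of finite aperture are handled
by allowing a finite collection of mirrors and counting the reflections of each ray. Our
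bounds carry over to this setting, by the device of vertical shifts used there.

\medskip
\noindent\textit{Let $f$ be a smooth diffeomorphism of a neighborhood of a compact set
$D\subset\R^2$, with $f(D)\cap D=\emptyset$. There is a finite collection of mirrors in
$\R^3$ that takes the upward vertical ray through $x\in D$ to the upward vertical ray
through $f(x)$ in exactly three reflections, for all $x$ off finitely many straight lines.
For analytic $f$ the same holds in $\R^{n+1}$, with $n+1$ reflections and hyperplanes in
place of lines.}
\medskip

Indeed, around each point of $D$ we have a local system. Its inner vertices may be chosen
in an open dense set, so we can place its inner mirrors outside a vertical cylinder
containing both beams in its interior. Take a cubic grid so fine that each cell meeting
$D$ lies in the domain of one local system, and that the union of these cells is disjoint
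from its image under $f$. For each cell, keep only the parts of the mirrors met by its own
rays. Shift the systems vertically so that they lie in disjoint horizontal slabs.

The inner links of a ray stay within the slab of its system. Its incoming vertical part
misses the first mirrors of the other systems, which lie over other cells. It also misses
the last mirrors, which lie over the images of cells, and the inner mirrors, which lie
outside the cylinder. The outgoing part is treated in the same way.

Our second application concerns traps. Two confocal parabolas trap a parallel pencil of
rays in the plane, in the sense that the rays enter a bounded region and never leave it.
A normal family in space can likewise be trapped locally. Tabachnikov asked whether a
non-normal two-parameter family in $\R^3$ can be trapped \cite{problems}. Some such
families are caught by the prism described below. With (B) we obtain more.

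\medskip
\noindent\textit{For every smooth beam in $\R^3$, the rays close enough to the central
one can be trapped.}
\medskip

Write $\omega=\omega_{12}\,dx_1\wedge dx_2$. Choose Cartesian axes so that the first one is
not parallel to the central ray, and call the third one vertical. Define an outgoing beam by
$$a'=(0,x_2,x_1),\qquad u'=\big(\sqrt{1-p^2},\,0,\,p\big),\qquad
p=-\int_0^{x_2}\omega_{12}(x_1,\zeta)\,d\zeta .$$
Then $u'\cdot da'=p\,dx_1$, and \eqref{malus} holds. By (B), three mirrors realize this
matching. The horizontal projections of the outgoing rays form a parallel pencil.

Far along the outgoing central ray, place the vertical prism over a planar trap for this
pencil, closed by two horizontal plane mirrors. Its walls act only on the horizontal
component of the velocity, and its lids only on the vertical one. The horizontal projection
of each ray therefore follows a trapped planar trajectory, while its height remains between
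the lids.

\section{Concluding remarks}
\label{s:conclusion}

We have determined the least number of mirrors needed to realize, locally, an arbitrary
diffeomorphism between normal families of rays. It is three in $\R^3$, and $n+1$ for
analytic data in $\R^{n+1}$. The same numbers suffice for families that are not normal,
under the necessary condition of Malus. In $\R^3$ the equations for the mirrors are
hyperbolic or elliptic, according to whether a product of two Hessians has real or complex
eigenvalues. The complex case requires Hessians that do not commute, and has no counterpart
in omni-potential flow.

Two problems remain open. The first is whether $n+1$ mirrors suffice for all $C^\infty$
data when $n\ge3$. The system is then determined, but the designs of Sec.~\ref{sub:many}
need be neither elliptic nor hyperbolic. A similar gap between analytic and smooth data is
familiar from the problem of local isometric embedding. The second is global: our periscopes
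of finite aperture consist of many pieces, and we do not know when three mirrors, each in one
smooth piece, can serve the whole beam.

\appendix
\section*{Appendix: Symmetric factors of an invertible matrix}

The theorem of Frobenius used in Sec.~\ref{s:designs} states that, for every real square
matrix $M$, there is a real invertible symmetric matrix $C_0$ with $MC_0=C_0M\T$ (see
Ref.~\cite{tz}). It follows that $M^jC_0=C_0(M\T)^j$ for all $j\ge0$, so that $p(M)C_0$ is
symmetric for every polynomial $p$.

In Sec.~\ref{sub:many} we also used the following fact.

\medskip
\noindent\textit{For every real invertible matrix $M_0$ there is a real invertible symmetric
matrix $K$ such that $KM_0$ has distinct eigenvalues.}
\medskip

Under the substitutions $M_0\to P\T M_0P$ and $K\to P^{-1}K(P\T)^{-1}$, the product $KM_0$ is
replaced by a similar matrix. We may thus regard $M_0$ as a nondegenerate bilinear form and
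choose the basis freely. We argue by induction on the dimension.

If the form is not antisymmetric, let $U$ be a line on which it does not vanish. Otherwise,
let $U$ be a plane on which it is nondegenerate. In both cases
$$U'=\{v:\ u\cdot M_0v=0\ \text{ for all }u\in U\}$$
is a complement of $U$. In a basis adapted to $U\oplus U'$, the matrix $M_0$ is block
triangular, with invertible diagonal blocks. The first block has distinct nonzero eigenvalues,
being either a nonzero number or a nonzero antisymmetric $2\times2$ matrix.

Take $K$ block diagonal, equal to $\mu I$ on $U$ and given by the induction hypothesis on
$U'$. Then $KM_0$ is block triangular, and its eigenvalues are distinct for all but finitely
many $\mu\ne0$.

\end{document}
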